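\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\DeclareMathOperator{\mincut}{mincut}

\title{A short proof of the exponential lower bound\\ for cut sparsifiers in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mimicking network for an edge-weighted graph with $k$ terminals is a graph with the same minimum cut value for every bipartition of the terminals. Karpov, Pilipczuk, and Zych-Pawlewicz [IPEC 2017] proved that some planar graphs have no mimicking network with fewer than $2^{k-2}$ edges.

This note gives a short, self-contained proof of the same bound. We find the minimum cuts in a sparse graph drawn with crossings, where it is enough to consider moving a single vertex. A half-plane argument shows that their values do not change when the crossings become vertices. The proof uses neither planar duality nor the rank lemma of Krauthgamer and Rika [SODA 2013].
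\end{abstract}

\section{Introduction}\label{sec:intro}

When a large network is accessed only through a few of its vertices, one would like to replace it with a small network that behaves in the same way. For cuts and flows, this goal is captured by the \emph{mimicking networks} of Hagerup, Katajainen, Nishimura, and Ragde~\cite{HKNR}.

Consider an undirected graph $G$ with nonnegative real edge costs and a set $Q$ of $k$ terminal vertices. For $S\subseteq Q$, an \emph{$S$-cut} is a set $W\subseteq V(G)$ with $W\cap Q=S$. It \emph{cuts} the edges that have exactly one endpoint in $W$, and its cost is the total cost of these edges. We write $\mincut_G(S)$ for the least cost of an $S$-cut. A mimicking network for $G$ is any edge-weighted graph $G'$, planar or not, that contains $Q$ and satisfies $\mincut_{G'}(S)=\mincut_G(S)$ for all $S\subseteq Q$.

Every graph has a mimicking network with at most $2^{2^k}$ vertices~\cite{HKNR}. Krauthgamer and Rika~\cite{KR13} and Khan and Raghavendra~\cite{KhR} showed that $2^{\Omega(k)}$ vertices may be necessary. For planar graphs, Krauthgamer and Rika~\cite{KR13,KR17} obtained an upper bound of $O(k2^{2k})$, and Goranci, Henzinger, and Peng~\cite{GHP} showed that size $O(k^2)$ suffices if one face contains all the terminals. The lower bound for planar graphs stood at $\Omega(k^2)$ edges~\cite{KR13} until Karpov, Pilipczuk, and Zych-Pawlewicz~\cite{KPZ} made it exponential.

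\paragraph{Our results.}
We give a simpler proof of their theorem.

\begin{theorem}[\cite{KPZ}]\label{thm:main}
For each $k\geq 3$, some edge-weighted planar graph with $k$ terminals has no mimicking network with fewer than $2^{k-2}$ edges.
\end{theorem}

The proof in~\cite{KPZ}, which is the only earlier one we know of, takes place in the dual graph. It draws a binary tree with crossings, subdivides its edges, and assigns costs by a recurrence involving the number of pieces in each layer. It then shows that each relevant minimum cut is a single dual cycle, and identifies this cycle by an induction that solves a shortest path problem in every layer. Finally, it applies the rank lemma of~\cite{KR13}, which requires unique minimum cuts and rests on a random perturbation of the costs.

Our planar graph is essentially the primal graph of~\cite{KPZ}, with different costs. The expensive paths of doubling length, the costs that decrease from layer to layer, and the private edge of each cut in the last layer all come from that paper. The new observation is that the primal graph is \emph{itself} a drawing, with crossings turned into vertices, of a much simpler graph $H$, and that the cuts can be found in $H$, where the crossings are invisible. This replaces duality and the shortest path analysis with two short steps: moving one vertex across a cut, and intersecting a segment with a half-plane.

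The rank lemma is not needed either. We choose explicit costs for which $2^{k-2}$ cut values are linearly independent over $\mathbb{Q}$, and the bound follows at once. This is a variant of the dimension counting of~\cite{KR13,KhR}. The only outside fact we use is the existence of a transcendental number. Irrational costs are just a convenience, as one further paragraph gives the following.

\begin{theorem}\label{thm:int}
In Theorem~\ref{thm:main}, the edge costs can be taken to be positive integers.
\end{theorem}

\paragraph{Related work.}
Encoding a many-valued variable by the place where a path is cut is a standard device in energy minimization; see, e.g., Ishikawa~\cite{Ish}. Exactness is essential in Theorem~\ref{thm:main}: Chen and Tan~\cite{CT} preserve the terminal cuts of a planar graph within a factor of $1+\varepsilon$ using $O(k\cdot\mathrm{poly}(\log k/\varepsilon))$ vertices. The paper~\cite{KPZ} also contains a doubly exponential example for vertex identification in general graphs, which we do not revisit.

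\medskip
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:int} derives Theorem~\ref{thm:int}.

\section{Lower bound for planar graphs}\label{sec:main}

Let $n=k-2$ and $N=2^n$, and let the terminals be $Q=\{s,t,q_1,\ldots,q_n\}$. Following~\cite{KPZ}, we call the $N$ sets $S\subseteq Q$ with $s\in S$ and $t\notin S$ \emph{important}.

We first build the graph $H$, shown in Figure~\ref{fig:H}. Its vertices lie on $n$ internally disjoint paths $P_1,\ldots,P_n$ from $s$ to $t$. The path $P_i$ has $2^i$ edges and its middle vertex is $q_i$. For $i\geq2$, we regard each \emph{half} of $P_i$, the one from $s$ to $q_i$ and the one from $q_i$ to $t$, as a copy of $P_{i-1}$ traversed from $s$ to $t$. Join every inner vertex of $P_{i-1}$ to its two copies on $P_i$ by edges of cost $3^{n-i}$. We call these edges \emph{links}.

Let the integer $C$ be the total cost of all links plus one. Every edge of $P_1,\ldots,P_{n-1}$ costs $C$. The $j$-th edge $e_j$ of $P_n$ costs $C+\delta_j$, where $\delta_1,\ldots,\delta_N\in(0,1)$ will be chosen at the end.

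\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=0.66,
  inW/.style={circle,draw,fill=black,inner sep=2pt},
  outW/.style={circle,draw,fill=white,inner sep=2pt}]
\draw[line width=1.5pt] (3,-4.5)--(0,0)--(3,4.5);
\draw[line width=1.5pt] (3,-4.5)--(3,4.5);
\draw[line width=1.5pt] (3,-4.5)--(6,-3)--(6,3)--(3,4.5);
\draw (3,-1)--(0,0)--(3,1);
\foreach \y in {-1,0,1}{\draw (6,\y-2)--(3,\y)--(6,\y+2);}
\draw[dashed,thick,blue] (-0.6,0.5)--(0,0.5)--(3,-0.5)--(6,1.5)--(6.7,1.5);
\node[inW,label=below:{$s$}] at (3,-4.5) {};
\node[outW,label=above:{$t$}] at (3,4.5) {};
\node[inW,label=below left:{$q_1$}] at (0,0) {};
\node[inW] at (3,-1) {};
\node[outW,label=left:{$q_2$}] at (3,0) {};
\node[outW] at (3,1) {};
\foreach \y in {-3,-2,-1,1}{\node[inW] at (6,\y) {};}
\node[inW,label=right:{$q_3$}] at (6,0) {};
\foreach \y in {2,3}{\node[outW] at (6,\y) {};}
\node at (1.3,-2.8) {$P_1$};
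\node at (3.35,-2.8) {$P_2$};
\node at (4.9,-4.15) {$P_3$};
\end{tikzpicture}
\caption{The graph $H$ for $k=5$, with thick paths and thin links. The black vertices form the minimum $\{s,q_1,q_3\}$-cut. The dashed line separates them from the white vertices and crosses each link at most once.}\label{fig:H}
\end{figure}

\begin{claim}\label{clm:once}
If $S$ is important, then a minimum $S$-cut in $H$ cuts exactly one edge of each $P_i$.
\end{claim}
\begin{proof}
Every $S$-cut cuts each path at least once. Some $S$-cut cuts each path exactly once: take the vertices of $P_i$ that precede $q_i$, together with $q_i$ if $q_i\in S$. It pays less than $nC+1$ for path edges and at most $C-1$ for links. It is therefore cheaper than any cut with $n+1$ or more path edges.
\end{proof}

\begin{lemma}\label{lem:copy}
Let $S$ be important, let $W$ be a minimum $S$-cut in $H$, and let $2\leq i\leq n$. Then the edge that $W$ cuts on $P_i$ is a copy of the edge that it cuts on $P_{i-1}$.
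\end{lemma}
\begin{proof}
Let $uv$ be the edge cut on $P_i$, with $u$ closer to $s$, so that $u\in W$ and $v\notin W$. It lies in one half of $P_i$, where it is the copy of an edge $u'v'$ of $P_{i-1}$. We show that $u'\in W$ and $v'\notin W$.

If $u$ is the first vertex of this half, then $u'=s\in W$. Otherwise $u$ is a non-terminal linked to $u'$. Suppose that $u'\notin W$, and remove $u$ from $W$. The link $uu'$ is no longer cut, which saves $3^{n-i}$, and the cut edge of $P_i$ moves one step towards $s$.
\begin{itemize}
\item If $i<n$, this step is free, and the two links from $u$ to $P_{i+1}$ add at most $2\cdot3^{n-i-1}<3^{n-i}$.
\item If $i=n$, this step adds less than $1=3^{n-i}$, and $u$ has no other links.
\end{itemize}
In both cases we get a cheaper $S$-cut, a contradiction. Hence $u'\in W$.

Symmetrically, either $v'=t$, or $v$ is a non-terminal linked to $v'$. In the latter case, if $v'$ were in $W$, then adding $v$ to $W$ would lower the cost by the same count. Hence $v'\notin W$.
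\end{proof}

We now make the graph planar. Place the inner vertices of $P_i$ on the vertical line $x=i$, in order from bottom to top, and draw all edges between inner vertices as straight segments. Put $s$ far below this drawing and $t$ far above it. Their edges leave the drawing vertically and then converge without crossings. Thus only links cross, and they do so in the open strips between consecutive lines. Let $G$ be the planar graph obtained by placing a new vertex at every crossing point. Each link becomes a path, and every edge of this path receives the full cost of the link.

\begin{lemma}\label{lem:planar}
If $S$ is important, then $\mincut_G(S)=\mincut_H(S)$.
\end{lemma}
\begin{proof}
Restricting an $S$-cut of $G$ to $V(H)$ does not increase its cost, because a cut that separates the ends of a link cuts at least one of its pieces. Hence $\mincut_G(S)\geq\mincut_H(S)$.

Conversely, let $W$ be a minimum $S$-cut in $H$. By Claim~\ref{clm:once}, there is a point $p_i$ on the line $x=i$ such that an inner vertex of $P_i$ is in $W$ exactly when it lies strictly below $p_i$. Extend $W$ to $G$ by adding, in each strip $i-1<x<i$, the new vertices strictly below the line through $p_{i-1}$ and $p_i$. A vertex on a link of this strip, whether new or an endpoint, now belongs to the cut exactly when it lies in the open half-plane below that line. Since the link is a straight segment, membership changes at most once along it. So one piece of the link is cut if $W$ separates its ends, and no piece is cut otherwise. The extended cut therefore costs the same as $W$.
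\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each important set $S$, take a minimum $S$-cut $W$ in $H$. By Lemma~\ref{lem:copy}, the edge that $W$ cuts on $P_n$ determines the edges that it cuts on $P_{n-1},\ldots,P_1$. These edges determine $W$, and hence $S=W\cap Q$. Distinct important sets thus use distinct edges of $P_n$, and we may number them $S_1,\ldots,S_N$ so that $S_j$ uses $e_j$. All costs outside $P_n$ are integers, so Lemma~\ref{lem:planar} gives
\begin{equation}\label{eq:values}
\mincut_G(S_j)=a_j+\delta_j\quad\text{with } a_j\in\mathbb{Z},\qquad j=1,\ldots,N.
\end{equation}

Choose $\delta_j=\tau^j$ for a transcendental number $\tau\in(0,1)$, such as $1/\pi$. Then the $N$ values in~\eqref{eq:values} are linearly independent over $\mathbb{Q}$, since a nontrivial relation would give a nonzero rational polynomial with root $\tau$. In a mimicking network $G'$ for $G$, each of these values is a sum of edge costs. The edge costs of $G'$ therefore span a vector space of dimension at least $N$ over $\mathbb{Q}$, and so $|E(G')|\geq N=2^{k-2}$.
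\end{proof}

\section{Example with integer costs}\label{sec:int}

For integer costs we keep the graph $G$ and choose $\delta=(\delta_1,\ldots,\delta_N)$ differently. As in~\cite{KR13}, we avoid finitely many subspaces.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
The rule that recovers $W$ from $e_j$ does not involve $\delta$. Hence~\eqref{eq:values} holds for every $\delta\in(0,1)^N$ with the same sets $S_j$ and the same vector $a=(a_1,\ldots,a_N)$. Let $U$ be the union of the subspaces of $\mathbb{R}^N$ spanned by fewer than $N$ vectors from $\{0,1\}^N$. As a finite union of proper subspaces, $U$ is closed and has empty interior. So we can choose a rational $\delta\in(0,1)^N$ with $a+\delta\notin U$.

Let $G'$ be a mimicking network for $G$ with costs $c'$, and fix a minimum $S_j$-cut in $G'$ for each $j$. Then $a+\delta=\sum_{e\in E(G')}c'(e)\chi_e$, where $\chi_e\in\{0,1\}^N$ records which of these cuts separate the ends of $e$. Since $a+\delta\notin U$, we get $|E(G')|\geq N$. Finally, multiply all costs in $G$ by a common denominator. Mimicking networks scale by the same factor, so the bound is preserved.
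\end{proof}

\end{document}
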